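# Flexibility of four invariants, and a smooth section of the entropy map, for negatively curved surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erchenko and Katok determined the possible pairs of Liouville and topological entropies of negatively curved metrics of fixed area on a closed surface. We determine the exact joint range of four invariants: these two entropies, the mean root curvature, and either the conformal coefficient or the harmonic entropy. We also show that the two entropies can be prescribed by a single smooth family of metrics. This proves a conjecture of Erchenko and Katok away from the constant-curvature corner, where we show that it fails. Finally, their problem on six invariants has a negative answer.

## 1. Introduction

Let $M$ be a closed orientable surface of genus $G\ge2$. Let $\mathcal M$ be the space of smooth negatively curved metrics on $M$ of area $V=4\pi(G-1)$. Other areas reduce to this one by scaling. Write $q=-K_g$, and let $\mu_g$ be the area measure divided by $V$. Write $g=e^{2u}\sigma_g$, where $\sigma_g$ has curvature $-1$.

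Following [EK, §4.3], we consider six invariants of $g\in\mathcal M$:

- the entropies $h_L$ and $h_H$ of the geodesic flow for the Liouville measure and the harmonic invariant measure;
- the topological entropy $h_{top}$, and the positive Lyapunov exponent $\chi$ of the measure of maximal entropy;
- the mean root curvature $k=\int\sqrt q\,d\mu_g$, and the conformal coefficient $\rho=\int e^u\,d\mu_{\sigma_g}$.

### Previous results

All six invariants equal $1$ in constant curvature. Otherwise
$$0<k<h_L<\rho<1,\qquad 1/\rho<h_H<h_{top}<\chi. \tag{1}$$
These inequalities are due to Manning [M81], Osserman–Sarnak [OS], Katok [K82, K88] and Ledrappier [L87, L90]. The last one also uses work of Ruelle and Ledrappier–Young; see [EK, §4.3].

Erchenko and Katok [EK] proved that the range of $(h_L,h_{top})$ is
$$\mathcal D=\mathcal D^\circ\cup\{(1,1)\},\qquad \mathcal D^\circ=(0,1)\times(1,\infty).$$
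They conjectured that this map has a right inverse $\mathcal D\to\mathcal M$ which is a smooth embedding [EK, Conjecture 1]. They also asked whether (1) is the only restriction on the six invariants, and raised the same question for subsets of them.

Barthelmé and Erchenko [BE1, BE2] later showed that in a fixed conformal class $h_{top}$ is bounded and $\inf h_L=0$. Monotonicity of $k$, and of $h_L$ for pinched metrics, along the Ricci flow is proved in [BEHM]. The critical points of $h_H$ are determined in [BEH]. To my knowledge, no joint range of three or more of the six invariants was known, and the conjecture was open.

### New results

Put
$$\Omega=\{(k,b,c,a):\ 0<k<b<c<1,\ \ a>1/c\}.$$

**Theorem A.** *Let $\Phi$ be either of the maps*
$$(k,\,h_L,\,\rho,\,h_{top})\qquad\text{or}\qquad(k,\,h_L,\,1/h_H,\,h_{top}).$$
*Then $\Phi(\mathcal M)=\Omega\cup\{(1,1,1,1)\}$. Moreover, on the fibre of $\Phi$ over any point of $\Omega$, the exponent $\chi$ takes all sufficiently large values.*

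Forgetting the first and third coordinates gives the theorem of [EK].

**Theorem B.** *There is a smooth family of metrics $I:\mathcal D^\circ\to\mathcal M$ with $h_L(I(b,a))=b$ and $h_{top}(I(b,a))=a$ for all $(b,a)\in\mathcal D^\circ$. No right inverse of $(h_L,h_{top})$ on $\mathcal D$ is continuous at $(1,1)$, even for the $C^2$ topology on $\mathcal M$.*

The map $I$ is an embedding because it has a smooth left inverse. So the conjecture holds once the corner is removed, and the corner must be removed.

**Theorem C.** *If $g\in\mathcal M$ has nonconstant curvature, then $h_Lh_H<1$. Moreover, there are $\delta_0,C>0$, depending only on $G$, such that $\rho>1-\delta_0$ implies $h_H\le C$.*

Either assertion answers the six-invariant problem negatively. The first follows quickly from the ideas of Katok and Ledrappier, and I claim no priority for it. The second shows that $\rho$ and $h_H$ cannot be prescribed together subject only to $1/h_H<\rho<1$. This is why Theorem A has two versions. I do not determine the full range of all six invariants.

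### Method

As in [EK], we lower $h_L$ by concentrating curvature near points, and raise $h_{top}$ in a thin neck. Concentrating curvature near many circles lowers $k$ without lowering $h_L$; using curves for this purpose is suggested in [EK, §4.3]. Storing area in a very long thin tube controls $\rho$ and $h_H$. Theorem B rests on a derivative estimate for $h_L$ that stays uniform as the tube degenerates.

## 2. Standard facts

We allow negatively curved metrics of any area. Put $\alpha=\mu_g(M)$ and $\hat g=g/\alpha\in\mathcal M$. Let $\lambda_g$ be the Liouville measure on $SM$ with total mass $\alpha$. Gauss–Bonnet gives $\int q\,d\mu_g=1$.

**The Riccati equation.** Let $X$ generate the geodesic flow. Let $U>0$ be the geodesic curvature of the unstable horocycles, and put $S(v)=U(-v)$. These functions are $C^1$ on $SM$ [HK], and
$$XU=q-U^2,\qquad XS=S^2-q.$$
The positive exponent of an ergodic measure is the mean of $U$. By Pesin's formula, $E(g):=\int U\,d\lambda_g=\alpha h_L(g)$. Thus
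$$k(\hat g)=\alpha^{-1/2}\!\int\!\sqrt q\,d\mu_g,\qquad h_L(\hat g)=\alpha^{-1/2}E(g),\qquad h_{top}(\hat g)=\alpha^{1/2}h_{top}(g). \tag{2}$$

**Currents.** Each $g$ has a Liouville current $L_g$ [Bo, Ot]. Its intersection number $i(L_g,\gamma)$ with a closed curve $\gamma$ is the length of the $g$-geodesic homotopic to $\gamma$. The form $i$ is continuous and symmetric, and weighted closed curves are dense among currents. Also $i(L_g,L_g)$ is a universal multiple of the area.

Let $\langle g,g'\rangle$ be $i(L_g,L_{g'})$, normalized so that $\langle g,g\rangle=\alpha$. By density, $g_1\le\Lambda^2g_2$ implies $\langle g_1,g'\rangle\le\Lambda\langle g_2,g'\rangle$.

A current $L$ defines an invariant probability measure for the geodesic flow of each $g$. By Abramov's formula, its entropy multiplied by $i(L,L_g)$ is independent of $g$; see [ST]. By conformal invariance of Brownian paths, the harmonic invariant measure of $g$ corresponds to the current $L_{\sigma_g}$ [K88, L87]. Applying Abramov's formula to $L_g$ and to $L_{\sigma_g}$ gives
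$$E(g)\le\langle g,\sigma\rangle\ \text{ for every hyperbolic }\sigma,\qquad \frac1{h_H(\hat g)}=\alpha^{-1/2}\langle g,\sigma_g\rangle. \tag{3}$$
The measure of maximal entropy of $\sigma$ is unique. Hence equality in the first relation forces $L_g$ to be proportional to $L_\sigma$.

**Regularity.** In smooth families of metrics, $h_{top}$ and $h_L$ are smooth [KKPW, Co]. The function $U$, the measure of maximal entropy and the metric $\sigma_g$ vary continuously. Hence all six invariants are continuous.

**Topological entropy.** By [M79], $h_{top}$ is the critical exponent of the series $\sum_{\gamma\in\pi_1M}e^{-h\,d(o,\gamma o)}$, where $o$ is a point of the universal cover. Hence $h_{top}\le\max\sqrt q$, and $g_1\le\Lambda^2g_2$ implies $h_{top}(g_2)\le\Lambda h_{top}(g_1)$. We also need the following standard convexity.

**Lemma 1.** *If the tensor $g_t$ is affine in $t$, then $1/h_{top}(g_t)$ is concave in $t$.*

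*Proof.* Let $g_t=(1-t)g_0+tg_1$. Concavity of the square root gives $d_t\ge(1-t)d_0+td_1$. Take $h_i>h_{top}(g_i)$ and define $h$ by $1/h=(1-t)/h_0+t/h_1$. Then $hd_t$ is at least a convex combination of $h_0d_0$ and $h_1d_1$. By convexity of the exponential, the series for $g_t$ converges at $h$. ∎

## 3. Estimates for the Riccati equation

Part (b) of the next lemma extends Manning's argument [M81], which is the case $\psi=0$.

**Lemma 2.** (a) *For every smooth $w>0$ on $M$,*
$$E(g)\le\frac12\int\Big(w+\frac qw+|\nabla\log w|\Big)d\mu_g.$$
(b) *Let $\psi\in C^\infty(SM)$ satisfy $\tilde q:=q-X\psi-\psi^2>0$. Then $\int U\,dm\ge\int\sqrt{\tilde q}\,dm$ for every finite invariant measure $m$.*

*Proof.* (a) The Riccati equation gives
$$2U+X\log\Big(w+\frac{U^2}w\Big)=\frac{w^2-U^2}{w^2+U^2}\,X\log w+\frac{2wU}{w^2+U^2}\Big(w+\frac qw\Big).$$
Both fractions with denominator $w^2+U^2$ have absolute value at most $1$. Integrate against $\lambda_g$.

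(b) The function $W=U-\psi$ satisfies $XW=\tilde q+W^2-2UW$. In particular $XW>0$ wherever $W=0$. So if $W\le0$ at a point of an orbit, then $W<0$ at all earlier times. At those times
$$X\log|W|=\tilde q/W+W-2U\le-2\min U.$$
Thus $|W|$ is unbounded in the past, which is impossible. Hence $W>0$. Integrating the same identity for $X\log W$ gives
$$2\int U\,dm=\int(W+\tilde q/W)\,dm\ge2\int\sqrt{\tilde q}\,dm.\qquad∎$$

The next lemma is scale invariant and needs no pinching.

**Lemma 3.** *Suppose $|\nabla q^{-1/2}|\le\Lambda$ on $M$. Then $U/\sqrt q$ and $S/\sqrt q$ lie in $[(1+\Lambda)^{-1},1+\Lambda]$. The horizontal and vertical gradients of $U$ satisfy*
$$|\nabla^hU|\le C_\Lambda\, q,\qquad|\nabla^vU|\le C_\Lambda\sqrt q,$$
*where $C_\Lambda$ depends only on $\Lambda$.*

*Proof.* The ratio $R=U/\sqrt q$ satisfies $XR=\sqrt q\,(1-R^2+R\,Xq^{-1/2})$. At its maximum and minimum we get $|1-R^2|\le\Lambda R$. This proves the first assertion, and also $|XU|\le C_\Lambda q$.

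Fix a geodesic. Let $j$ and $j_s$ be the scalar Jacobi fields with
$$j'=Uj,\qquad j_s'=-Sj_s,\qquad j(0)=j_s(0)=1.$$
Their Wronskian $jj_s(U+S)$ is constant. For $t\le0$ we have $j\le1$, and $Uj\le U(0)$ because $j''=qj>0$. Hence
$$j(t)^2+j(t)j_s(t)\le C_\Lambda\sqrt{q(0)/q(t)}\qquad(t\le0).$$

Any perpendicular Jacobi field $J$ is a combination of $j$ and $j_s$. Its coefficients are at most $C_\Lambda(|J(0)|+|J'(0)|/\sqrt{q(0)})$ in absolute value. Putting $\|J\|=\sqrt{q(0)}\,|J(0)|+|J'(0)|$, we obtain
$$j|J|\le C_\Lambda\|J\|\,q^{-1/2}\qquad(t\le0).$$

Let $D(t)$ be the derivative of $U$ along the vector with horizontal and vertical components $J(t)$ and $J'(t)$. Differentiating the Riccati equation gives $(j^2D)'=j^2J\,\partial_\perp q$, where $\partial_\perp$ is the derivative normal to the geodesic. Since $U$ is $C^1$, we have $D=O(1/j)$, so $j^2D\to0$ as $t\to-\infty$. Using $|\nabla q|\le2\Lambda q^{3/2}$, we conclude that
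$$|D(0)|\le C_\Lambda\|J\|\int_{-\infty}^0qj\,dt=C_\Lambda\|J\|\,U(0).$$
Now take $(J(0),J'(0))=(1,0)$ and $(0,1)$. ∎

## 4. The family of metrics

The main parameters are
$$0<\kappa\le\beta\le1,\qquad s>0,\qquad0<t\le1.$$
There are also three large auxiliary parameters $T,N,\tau$. In estimates, $(\kappa,\beta,s,t)$ ranges over a compact set $\mathcal K$. Constants $C$ and $O(\cdot)$ may depend on $\mathcal K$, but not on $T,N,\tau$ unless we say so.

Fix a complete hyperbolic surface $\Sigma$ of genus $G-1$ with two cusps. Its area is $V$. The cusps have disjoint neighbourhoods $\{z\ge0\}\times\mathbb R/\mathbb Z$ with metric $dz^2+e^{-2z}d\theta^2$. Fix also a smooth nonincreasing function $\zeta$, equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$.

### 4.1 The neck

Cut both cusps at $z=2T$ and glue the boundary circles to obtain a closed orientable surface. We identify it with $M$, smoothly in $T$. The two truncated cusps form a cylinder $|r|\le2T$, with $z=2T-|r|$. On it we use the metric
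$$A(r)^2dr^2+f(r)^2d\theta^2,$$
where
$$f=e^{-2T}\big(e^{|r|}+\zeta(|r|/T)e^{-|r|}\big),\qquad A^2=e^{2B\zeta(|r|/T)}-(1-t)\,\xi(z),$$
$$\xi(z)=\Big(1-\zeta\big(z/(2\sqrt T)\big)\Big)\,\zeta(z/T).$$
The number $B=B(s,T)$ is defined by
$$\int_{-T}^Te^{B\zeta(|r|/T)}f\,dr=sV. \tag{4}$$

The function $\xi$ is supported in $\sqrt T\le z\le T$, and $A=\sqrt t$ for $2\sqrt T\le z\le T/2$. Outside the *neck* $\mathcal N=\{z\ge\sqrt T\}$ the metric is that of $\Sigma$. Call the resulting metric $g^\circ$. It is affine in $t$.

In this subsection primes denote $d/dr$. For large $T$,
$$\frac{f''}f=1+O(e^{-T}),\quad\Big(\frac{f''}f\Big)'=O(e^{-T}),\quad0\le\operatorname{sgn}(r)\frac{f'}f\le1,\quad\int_{\mathcal N}f\,dr\le2e^{-\sqrt T}. \tag{5}$$

**Lemma 4.** *For large $T$ the following hold on $\mathcal N$.*

1. $|(\log A)'|\le C$, $\ \frac12\le A^2q\le C$, and $|\nabla q^{-1/2}|\le C$.
2. *If $\nu=\partial_s\log A$ or $\nu=\partial_t\log A$, then $|\nu|+|\nu'|\le C$.*
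3. *The quantity $\mu_{g^\circ}(\mathcal N)-s$ and its first derivatives in $s,t$ are $O(e^{-\sqrt T})$. Also $\int_{\mathcal N}\sqrt q\,d\mu_{g^\circ}=O(e^{-\sqrt T})$.*

*Proof.* We have $\int_{-T}^Tf\,dr\le2e^{-T}$, and the left side of (4) is at least $e^{B-2T}$. So (4) has a unique solution, which is smooth in $(s,T)$ and satisfies $0<B\le3T$. Hence $(\log A)'$ and $(\log A)''$ are bounded.

The curvature is given by
$$A^2q=f''/f-(\log A)'f'/f. \tag{6}$$
For $|r|\le T$ we have $(\log A)'f'\le0$. For $|r|\ge T$ we have $(\log A)'=O(T^{-1/2})$. Thus $Q=A^2q$ lies in $[\frac12,C]$ and has bounded derivative. Therefore $|\nabla q^{-1/2}|=A^{-1}|(AQ^{-1/2})'|\le C$. This proves part 1.

The set where $\zeta(|r|/T)\le\frac16$ contributes at most $2e^{-T/2}$ to (4). Hence
$$0<\partial_sB=\frac{V}{\int_{-T}^T\zeta e^{B\zeta}f\,dr}\le\frac{6V}{sV-2e^{-T/2}}.$$
Together with $\partial_t\log A=\xi/(2A^2)$, this proves part 2.

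The region $|r|\le T$ has area exactly $sV$. On the rest of $\mathcal N$, the function $A$ and its parameter derivatives are bounded. Moreover $\sqrt q\,Af\le Cf$ on $\mathcal N$. Part 3 now follows from (5). ∎

### 4.2 Rearranging curvature in a disc

Let $D\subset\Sigma$ be an embedded closed disc of radius $R$, with $\delta=\delta_D:=\sinh^2R<\frac14$. Use the polar angle $\theta\in\mathbb R/2\pi\mathbb Z$ and the coordinate $x=\sinh^2(\text{distance to the centre})$. Put $y=x/\delta\in[0,1]$.

Let $p$ be a smooth positive function on $[0,1]$ with integral $1$, equal to $1$ near both endpoints. Consider the metric
$$\frac{dx^2}{4xP(x)}+x\,d\theta^2,\qquad P(x)=1+\int_0^xp(x'/\delta)\,dx'. \tag{7}$$
The hyperbolic metric is the case $P=1+x$. So (7) agrees with it near the centre and near $\partial D$. Since $1\le P\le1+\delta$, the two tensors differ by a factor of at most $1+\delta$.

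The derivative of $\sqrt x$ with respect to radial arc length is $\sqrt P$. It follows that
$$q=p(y),\qquad d\,\mathrm{area}=\frac{dx\,d\theta}{2\sqrt P}.$$

For each disc fix smooth functions $Y,\varphi,Z$ with the following properties.

- $Y$ is supported in $(0,\delta^2)$, with $0\le Y\le2\delta^{-2}$ and $\int Y=1$.
- $\varphi$ is supported in $(\delta,1)$, with $0\le\varphi\le1$ and $\varphi=1$ on $[2\delta,1-\delta]$.
- $Z$ is $1$-periodic and $Z'\ge-1$. Moreover $Z'=-1$ outside a set of measure $\delta$ in each period.

Given a weight $\omega\in[0,1]$ and a positive integer $N$, take $p=p_0+p_1$, where
$$p_0=1+\omega(1-\beta^2)\Big(Y\!\int_0^1\!\varphi-\varphi\Big),\qquad p_1=\omega(\beta^2-\kappa^2)\,\frac d{dy}\,\frac{\varphi(y)Z(Ny)}N.$$
Then $\int p=1$, $\ p_0\ge\beta^2$, and $p\ge\kappa^2-O_D(1/N)$. So $p$ is admissible for large $N$. We always have $\int_{\delta^2}^1p\le1$. If $\omega=1$, then
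$$p=\kappa^2\ \text{ outside a set of measure at most }4\delta,\qquad\int_{\delta^2}^1p\le\beta^2+3\delta. \tag{8}$$
If $\omega=0$, the disc is unchanged. If $\kappa=\beta$, the integer $N$ plays no role.

### 4.3 A smooth path of disc packings

For $n\ge5$, choose a finite family $\mathcal P_n$ of disjoint embedded closed discs in $\Sigma$, with $\delta_D\le1/n$, covering all but area $1/n$. Apply Vitali's covering theorem to the complement of the boundary circles of $\mathcal P_n$. In this way we arrange that each disc of $\mathcal P_{n+1}$ is either inside a disc of $\mathcal P_n$ or disjoint from all of them.

We define smooth weights $\omega_D(\tau)$ for $\tau\ge5$. Near $\tau=n$, the discs of $\mathcal P_n$ have weight $1$ and all others have weight $0$. As $\tau$ runs from $n$ to $n+1$, treat the discs of $\mathcal P_n$ one at a time. First lower the weight of the disc to $0$, and then raise to $1$ the weights of the discs of $\mathcal P_{n+1}$ inside it. At the end, raise the weights of the remaining discs of $\mathcal P_{n+1}$.

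Put $\varepsilon=1/\lfloor\tau\rfloor$. For each $\tau$, the discs of positive weight are disjoint and satisfy $\delta_D\le\varepsilon$ and $\sum\delta_D=O(1)$. The discs of weight $1$ cover all but area $O(\varepsilon)$.

Only finitely many discs occur for $\tau$ in a bounded interval. For large $T$ they avoid $\{z\ge\sqrt T-1\}$. Let $g$ be the metric obtained from $g^\circ$ by performing (7) in these discs. It is negatively curved, smooth in all the real parameters, and affine in $t$. It satisfies
$$(1+\varepsilon)^{-1}g^\circ\le g\le(1+\varepsilon)g^\circ. \tag{9}$$

## 5. The invariants of the family

The notation $o(1)$ has the following meaning. Given a tolerance, there is $\tau_0$ with this property: for every $\tau_1\ge\tau_0$ there are $N_0,T_0$ such that the error is below the tolerance whenever $\tau\in[\tau_0,\tau_1]$, $N\ge N_0$, $T\ge T_0$ and $(\kappa,\beta,s,t)\in\mathcal K$.

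**Proposition 5.** *Put $c=(1+s)^{-1/2}$.*

(i) *We have*
$$k(\hat g)=\kappa c+o(1),\quad h_L(\hat g)=\beta c+o(1),\quad\rho(\hat g)=c+o(1),\quad 1/h_H(\hat g)=c+o(1).$$

(ii) *We have $h_{top}(\hat g)\ge\frac1{2\sqrt t}-o(1)$. If $t=1$, then $h_{top}(\hat g)\le1/c+o(1)$.*

(iii) *If $\kappa=\beta$, then $\partial_sE(g)=o(1)$, $\ \partial_tE(g)=o(1)$, and $|\partial_s\log h_{top}(g)|\le C$.*

*Proof.* Outside $\mathcal N$ the metric does not depend on $s$ or $t$. By (9) and Lemma 4,
$$\mu_g(M\setminus\mathcal N)=1+o(1),\quad\alpha=1+s+o(1),\quad\partial_s\alpha=1+o(1),\quad\partial_t\alpha=o(1). \tag{10}$$
We use (2) to pass from $g$ to $\hat g$.

**Step 1: the mean root curvature.** By (8), $q=\kappa^2$ on $M\setminus\mathcal N$ outside a set of measure $O(\varepsilon)$. Since $\int q\,d\mu_g=1$, Cauchy–Schwarz shows that this set contributes $O(\sqrt\varepsilon)$ to $\int\sqrt q\,d\mu_g$. The neck contributes $o(1)$ by Lemma 4. Hence $\int\sqrt q\,d\mu_g=\kappa+o(1)$.

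**Step 2: $E(g)\le\beta+o(1)$.** We apply Lemma 2(a) with the following function $w$. On $\mathcal N$ let $w=\beta/A$. In each disc of positive weight, let $w$ be radial and monotone, equal to $1/\delta$ for $y\le\delta^2$ and to $\beta$ for $y\ge2\delta^2$. Elsewhere let $w=\beta$.

The neck contributes
$$\frac1{2V}\int_{\mathcal N}\Big(\beta+\frac{A^2q}\beta+|(\log A)'|\Big)f\,dr=o(1).$$

The central region $\{y\le2\delta^2\}$ of a disc has area $O(\delta^3)$, and $w+q/w=O(1/\delta)$ there. Its concentric circles have length $O(\delta^{3/2})$. So the integral of $|\nabla\log w|$ over it is $O(\delta^{3/2}\log(1/\delta))$. Since $\sum\delta_D=O(1)$, the central regions together contribute $O(\varepsilon^{1/4})$.

On the remaining set $w=\beta$. This set has measure $1+o(1)$. By (8), the integral of $q$ over it is at most $\beta^2+O(\varepsilon)$. Its contribution is therefore at most $\beta+o(1)$.

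**Step 3: $E(g)\ge\beta-o(1)$.** In a disc, let $\vartheta$ be the angle between a unit vector and the outward radial direction. Then
$$Xx=2\sqrt{xP}\cos\vartheta,\qquad X\vartheta=-\sqrt{P/x}\,\sin\vartheta.$$
Choose a smooth $\Theta(\vartheta)\in[0,1]$ that vanishes near the zeros of $\cos\vartheta$ and equals $1$ outside a set of measure $\varepsilon$. In each disc put
$$\psi=\omega(\beta^2-\kappa^2)\,\frac{\delta\,\varphi(y)Z(Ny)}N\cdot\frac{\Theta(\vartheta)}{2\sqrt{xP}\cos\vartheta},$$
and put $\psi=0$ elsewhere.

Over the support of $\varphi$, the last fraction and its $X$-derivative are bounded independently of $N$, because $P$ and $dP/dx$ are. Therefore $\psi=O(1/N)$ and $X\psi=\Theta p_1+O(1/N)$. Here the constants depend on $\tau_1$, but not on $T$. In the discs this gives
$$\tilde q=\Theta p_0+(1-\Theta)p+O(1/N).$$
For large $N$ this is positive, and it is at least $\beta^2-O(1/N)$ where $\Theta=1$. Outside the discs $\tilde q=q>0$, and there $q=1$ off the neck. Lemma 2(b) gives $E(g)\ge\beta-o(1)$.

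**Step 4: $\rho$ and $h_H$.** Let $\sigma=\sigma_g$. By (9), (3) and Lemma 2(b) with $\psi=0$,
$$\sqrt{1+\varepsilon}\,\langle g,\sigma\rangle\ge\langle g^\circ,\sigma\rangle\ge E(g^\circ)\ge\mu_{g^\circ}(M\setminus\mathcal N)=1-o(1).$$
Thus $1/h_H(\hat g)\ge c-o(1)$.

The coordinate $\int A\,dr/f$ identifies the annulus $\{z>\sqrt T-1\}$ conformally with a cylinder $(0,l)\times\mathbb R/\mathbb Z$. The neck corresponds to $[d,l-d]\times\mathbb R/\mathbb Z$, where $d=(1-e^{-1})e^{\sqrt T}$. In the complete hyperbolic metric of this annulus, the neck has area
$$(2\pi/l)\cot(\pi d/l)\le2/d.$$
By the Schwarz–Pick lemma, $\mu_\sigma(\mathcal N)=o(1)$. Cauchy–Schwarz on $M\setminus\mathcal N$ and on $\mathcal N$ now gives
$$\rho(\hat g)\le\mu_{\hat g}(M\setminus\mathcal N)^{1/2}+\mu_\sigma(\mathcal N)^{1/2}=c+o(1).$$
Since $1/h_H\le\rho$ by (1), part (i) is proved.

**Step 5: the topological entropy.** If $t=1$, then $A\ge1$. So $(1+\varepsilon)g$ dominates the metric obtained from $g^\circ$ by replacing $A$ with $1$. By (5), that metric has curvature $-1+o(1)$. Hence $h_{top}(g)\le1+o(1)$.

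For the lower bound, let $\gamma_1$ be one of the horocycles $z=0$, and choose a base point on it. Let $\gamma_2$ be a fixed based loop around a handle of the compact part of $\Sigma$. These loops do not commute in $\pi_1M$, so they freely generate a free group.

For $1\le n\le e^{T/2}$, represent $\gamma_1^n$ by descending to $z=T/2$, winding $n$ times, and returning. This loop has $g^\circ$-length at most $\sqrt t\,T+4\sqrt T+1$. The words $\gamma_1^{n_1}\gamma_2\cdots\gamma_1^{n_j}\gamma_2$ are all distinct. Counting them gives
$$h_{top}(g)\ge\frac{\log\lfloor e^{T/2}\rfloor}{\sqrt{1+\varepsilon}\,(\sqrt t\,T+4\sqrt T+C)}=\frac1{2\sqrt t}-o(1).$$
This proves (ii).

**Step 6: derivatives.** Let $\kappa=\beta$. Let $\partial$ denote $\partial_s$ or $\partial_t$, and put $\nu=\partial\log A$, extended by zero. Comparison of metrics gives $|\partial\log h_{top}(g)|\le\sup|\nu|\le C$.

Over the neck, identify the unit tangent bundles of the different metrics by the coordinates $(r,\theta,\vartheta)$, where $\vartheta$ is the angle with $\partial_r$. Then $\partial\lambda_g=\nu\lambda_g$, and
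$$X=\frac1A\Big(\cos\vartheta\,\partial_r-\frac{f'}f\sin\vartheta\,\partial_\vartheta\Big)+\frac{\sin\vartheta}f\,\partial_\theta.$$
We claim that
$$\partial E=\int\Big(\nu U+\frac{\partial q-(\partial X)U}{U+S}\Big)d\lambda_g. \tag{11}$$
(For related formulas see [KW, BEHM].)

To prove this, let a subscript $h$ denote an increment $h$ of the parameter, and put $D_h=U_h-U$. The two Riccati equations give
$$X_hD_h+(U_h+U)D_h=R_h,\qquad R_h:=q_h-q-(X_h-X)U.$$
Since $U$ is $C^1$, we have $R_h=O(h)$. Evaluating at the extrema of $D_h$ shows that $D_h=O(h)$.

Rewrite the equation as $(X_h+2U_h)D_h=R_h+D_h^2$. The Riccati equations also give $(-X_h+2U_h)(U_h+S_h)^{-1}=1$. Integrating by parts,
$$\int D_h\,d\lambda_h=\int\frac{R_h+D_h^2}{U_h+S_h}\,d\lambda_h.$$
Divide by $h$, let $h\to0$, and add the term coming from $\partial\lambda_g$. This proves (11).

Next, $|\nabla q^{-1/2}|\le\Lambda$ on all of $M$, where $\Lambda$ depends on $\mathcal K$ and $\tau_1$ but **not on $T$**. On the neck this is Lemma 4. Elsewhere it holds because only finitely many discs occur, and their metrics do not involve $T$ or $N$. So Lemma 3 applies.

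The vector $A^{-1}\partial_r$ is a unit horizontal vector, $\partial_\vartheta$ is the unit vertical vector, and $A^{-1}\le\sqrt{2q}$. Hence $|(\partial X)U|\le CC_\Lambda q$. By (6),
$$\partial q=-2\nu q-A^{-2}\nu'f'/f=O(q).$$
So the integrand in (11) is bounded by $CC_\Lambda\sqrt q$, and it vanishes off the neck. Lemma 4 gives $|\partial E|\le CC_\Lambda e^{-\sqrt T}=o(1)$. ∎

## 6. Proof of Theorem A

### Necessity

Let $g\in\mathcal M$ have nonconstant curvature. By (3), $h_L\le1/h_H$. Equality would make $L_g$ proportional to $L_{\sigma_g}$. The two currents have the same self-intersection, so they would be equal. Then $h_H=1$, contrary to (1). Hence
$$h_Lh_H<1. \tag{12}$$
Together with (1), this shows that $\Phi(g)\in\Omega$ for both choices of $\Phi$.

### Sufficiency

Fix $(k_*,b_*,c_*,a_*)\in\Omega$. Choose a closed cube $\mathcal Q$ centred at $(k_*,b_*,c_*)$ with $\mathcal Q\times\{a_*\}\subset\Omega$. For $(k,b,c)\in\mathcal Q$, use the parameters
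$$\kappa=k/c,\qquad\beta=b/c,\qquad s=c^{-2}-1,\qquad t\in[t_0,1],\quad t_0=(4a_*)^{-2}.$$
By Proposition 5, the first three coordinates of $\Phi(\hat g)$ are $(k,b,c)+o(1)$. The last coordinate is at least $2a_*-o(1)$ when $t=t_0$. It is at most $1/c+o(1)<a_*$ when $t=1$.

Fix $\tau,N,T$ so that the errors are small. Then each coordinate of $\Phi(\hat g)-(k_*,b_*,c_*,a_*)$ has strictly opposite signs on the corresponding pair of faces of the box $\mathcal Q\times[t_0,1]$. The Poincaré–Miranda theorem gives a zero.

### Prescribing a large exponent

Keep this box and these values of $\tau,N,T$. On $|r|\le1$ the function $A\ge1$ is constant, and $f=2e^{-2T}\cosh r$. For $0<\eta\le1$, define $g_\eta$ by replacing $f$ with
$$f_\eta=f+\varepsilon'\zeta(|r|)\sqrt{r^2+\eta^2}.$$
Uniformly in $\eta$,
$$f_\eta''=f''+\varepsilon'\zeta(|r|)\,\eta^2(r^2+\eta^2)^{-3/2}+O(\varepsilon').$$
So for small $\varepsilon'$ the curvatures have a common negative upper bound. As $\varepsilon'\to0$, the metrics converge to $g$ in $C^0$ and their curvatures converge in $L^1$, uniformly in $\eta$.

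The bounds in Steps 1–5 use the region $|r|\le1$ only through its rotational symmetry, $C^0$ comparisons of metrics, and integrals of $q$ and $\sqrt q$. We may therefore fix $\varepsilon'>0$ so that the sign conditions on the faces hold for every $\hat g_\eta$.

We claim that $\chi(\hat g_\eta)\to\infty$ as $\eta\to0$, uniformly on the box. Granting this, take any $\chi_*$ larger than the maximum of $\chi(\hat g_1)$ on the box. Apply Poincaré–Miranda with $\eta\in[\eta_0,1]$ as a fifth variable, where $\eta_0$ is small. This gives a metric in the required fibre with $\chi=\chi_*$.

To prove the claim, let $\eta\le\frac12$. Below, $c_0$ denotes positive constants independent of $\eta$ and of the point of the box. We have $q\ge c_0/\eta$ on the strip $|r|\le\eta$. By Lemma 2(b) with $\psi=0$, it suffices to show that the measure of maximal entropy gives the vectors over this strip mass at least $c_0$.

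*Geodesics that stay near the strip enter it.* Along a geodesic in $|r|\le\frac12$,
$$\ddot r=A^{-2}(f_\eta'/f_\eta)(1-A^2\dot r^2),$$
and $|r|$ is convex. Also $|f_\eta'|\ge\varepsilon'/\sqrt2$ for $\eta\le|r|\le\frac12$.

Suppose a geodesic stays in $|r|\le\frac12$ during the time interval $[-L,L]$. By convexity, $|\dot r|\le1/L$ on $[-L/2,L/2]$. If $|r|>\eta$ at some time in $[-1,1]$, then in one time direction $|r|$ is nondecreasing, with second derivative at least $c_0$ up to time $\pm L/2$. This is impossible for a large $L$ that does not depend on $\eta$. So the geodesic lies in the strip during $[-1,1]$.

*Such geodesics have definite measure.* The circle $r=0$ is a geodesic for all our metrics. Fix a lift of it and a point $o$ on that lift. The metrics are uniformly bi-Lipschitz to one another and have a common negative upper curvature bound. The Morse lemma and comparison therefore give fixed neighbourhoods $O^\pm$ of the endpoints of the lift with the following property. Every geodesic from $O^-$ to $O^+$ stays within distance $\frac12$ of the lift for time $2L$, at bounded distance from $o$. Each such geodesic thus spends time at least $2$ in the lifted strip, at bounded distance from $o$.

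Let $h=h_{top}(g_\eta)$, which is bounded. Let $m_o$ be the Patterson–Sullivan probability measure at $o$. It satisfies $\gamma_*m_o\le e^{h\,d(o,\gamma o)}m_o$. Finitely many translates of $O^+$ cover the circle at infinity, and the same holds for $O^-$. Hence $m_o(O^\pm)\ge c_0$.

The measure of maximal entropy is the normalization of the measure on $SM$ induced by
$$e^{2h(x^-|x^+)_o}\,dm_o(x^-)\,dm_o(x^+)\,d(\text{time});$$
see [Ka]. The Gromov product $(x^-|x^+)_o$ lies between $0$ and the distance from $o$ to the geodesic. So the total mass before normalization is uniformly bounded above. Balls of bounded radius project to $M$ with bounded multiplicity, so the mass over the strip is uniformly bounded below. This proves the claim and Theorem A. ∎

## 7. Proof of Theorem B

### The section

Choose smooth functions $0<s_-<s_*<s_+$ of $(b,a)\in\mathcal D^\circ$ with $(1+s_+)^{-1/2}>\max(b,1/a)$. Put
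$$\kappa=\beta=b\sqrt{1+s_*}<1,\qquad t_0=(4a)^{-2}.$$
On the rectangle $[s_-,s_+]\times[t_0,1]$, consider
$$F_1=h_L(\hat g)=E/\sqrt\alpha,\qquad F_2=1/h_{top}(\hat g)=H/\sqrt\alpha,\qquad\text{where }H=1/h_{top}(g).$$
We first show that, when the errors are small, the system
$$F_1=b,\qquad F_2=1/a \tag{13}$$
has exactly one solution in the rectangle, and that this solution is interior and nondegenerate.

Let $(b,a)$ range over a compact set. By Proposition 5 and (10), there is $c_0>0$ such that, once the errors are small,
$$F_1(s_-,t)>b>F_1(s_+,t),\qquad\partial_sF_1\le-c_0,\qquad\partial_tF_1=o(1),$$
$$F_2(s,t_0)<1/a,\qquad F_2(s,1)\ge1/a+c_0,\qquad|\partial_sF_2|\le C.$$
In the last estimate we used $F_2\le1$. By the first line, $\{F_1=b\}$ is a smooth graph $s=s(t)$ with $s'(t)=o(1)$.

Consider a point where $F_2=1/a$. There $t<1$, and $\alpha(s,1)=\alpha(s,t)+o(1)$. The metric $g$ is affine in $t$, so Lemma 1 gives
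$$\partial_tH(s,t)\ge\frac{H(s,1)-H(s,t)}{1-t}\ge c_0\sqrt\alpha-o(1).$$
Hence $\partial_tF_2\ge c_0-o(1)$ at that point.

It follows that $t\mapsto F_2(s(t),t)$ has positive derivative wherever it equals $1/a$. It starts below $1/a$ and ends above $1/a$, so it takes this value exactly once. The Jacobian of $(F_1,F_2)$ there is
$$\partial_sF_1\cdot\frac d{dt}F_2(s(t),t)\ne0.$$
This proves the assertion about (13).

Now cover $\mathcal D^\circ$ by a locally finite family of compact sets $K_i$. The argument above provides a threshold $\tau_i$ for each $K_i$. By a partition of unity, choose a smooth function $\tau(b,a)$ with $\tau\ge\tau_i$ on $K_i$. This function is bounded on $K_i$, so the argument then provides a threshold $T_i$. Choose a smooth function $T(b,a)$ with $T\ge T_i$ on $K_i$. The integer $N$ does not occur, because $\kappa=\beta$.

With these choices, (13) depends smoothly on $(b,a,s,t)$. For every $(b,a)$ it has a unique solution in the rectangle, and this solution is interior and nondegenerate. By the implicit function theorem it depends smoothly on $(b,a)$. Let $I(b,a)$ be the corresponding metric $\hat g$.

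### The corner

Suppose a right inverse $I$ is $C^2$-continuous at $(1,1)$. By (1), $\sigma_0=I(1,1)$ is hyperbolic. Fix $a>1$ close to $1$, and let $b_n\uparrow1$. For large $n$, the metrics $g_n=I(b_n,a)$ satisfy $\frac12\le q\le2$ and $\frac12\sigma_0\le g_n\le2\sigma_0$.

Write $g_n=e^{2u_n}\sigma_n$ with $\sigma_n$ hyperbolic. Then
$$\Delta_{\sigma_n}u_n=qe^{2u_n}-1.$$
The maximum principle gives $\frac12\le e^{2u_n}\le2$. So the injectivity radii of the $\sigma_n$ are bounded below. Interior gradient estimates bound $|\nabla u_n|$ uniformly. By (1),
$$\int(e^{u_n}-1)^2d\mu_{\sigma_n}=2-2\rho(g_n)\le2-2b_n\to0.$$
Hence $u_n\to0$ uniformly, and so $h_{top}(g_n)\to1$. This contradicts $h_{top}(g_n)=a$. ∎

## 8. Proof of Theorem C

The first assertion is (12). For the second, let $\sigma=\sigma_g$. In this section $C$ and $c_0>0$ depend only on $G$. The hyperbolic geometry we use is in [Bu, Chapters 4 and 5].

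By Bers' theorem, $(M,\sigma)$ has a pants decomposition whose curves have length at most $C$. Let $\gamma$ be a figure-eight geodesic in one of the pants. Its length is also at most $C$.

The thin part, where the injectivity radius is less than $\operatorname{arcsinh}1$, is a disjoint union of annuli. Since $\gamma$ is not homotopic to a power of a simple curve, every curve homotopic to $\gamma$ meets the thick part.

In particular $\gamma$ stays within bounded distance of the thick part, so the injectivity radius along $\gamma$ is at least $c_0$. Therefore each unit ball in the universal cover meets at most $C$ lifts of $\gamma$. Also, any closed geodesic crossing $\gamma$ has length at least $c_0$. It follows that $i(\gamma',\gamma)\le C\,i(\gamma',L_\sigma)$ for all closed curves $\gamma'$. By density and (3),
$$i(L_g,\gamma)\le C\langle g,\sigma\rangle=C/h_H(g). \tag{14}$$
It remains to show that the $g$-geodesic homotopic to $\gamma$ has length at least $c_0$ when $\rho$ is close to $1$.

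This geodesic passes through a point of the thick part. Parametrize the $\sigma$-ball of radius $\frac12$ about that point conformally by the unit disc, with complex coordinate $z$ centred at the point. Then $\sigma$ is uniformly comparable to $|dz|^2$, and $g=e^{2v}|dz|^2$ with $v$ subharmonic.

Since $\int e^{2v}\le V$, the mean value inequality gives $v\le C$ on $|z|\le\frac34$. Moreover
$$\int(e^u-1)^2d\mu_\sigma=2-2\rho<2\delta_0.$$
So, if $\delta_0$ is small, there is $z_0$ with $|z_0|\le\frac14$ and $v(z_0)\ge-C$.

On $|z|<\frac34$, write the nonnegative superharmonic function $C-v$ as the sum of a nonnegative harmonic function and the Green potential of a measure $m$. Both terms are bounded at $z_0$. This bounds the mass of $m$ on $|z|<\frac12$. By Harnack's inequality, the harmonic term and the potential of the rest of $m$ are bounded on $|z|\le\frac14$. Thus
$$v(z)\ge-C+\int_{|z'|<1/2}\log|z-z'|\,dm(z')\qquad(|z|\le\tfrac14).$$
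Since $|z-z'|\ge\big||z|-|z'|\big|$, we obtain
$$\int_0^{1/4}\min_{|z|=r}v\;dr\ge-C.$$

Our geodesic is not contractible, so it runs from $z=0$ to $|z|=\frac14$. By Jensen's inequality, its length is at least
$$\int_0^{1/4}\exp\Big(\min_{|z|=r}v\Big)dr\ge c_0.$$
Together with (14), this gives $h_H\le C$. ∎
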